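# Dissipative solutions of Darcy magnetohydrodynamics by linear transport and convex separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan proved that the dissipative solutions of the Darcy MHD system, for any finite-energy measure data, form a non-empty, convex, compact set, which is a single point when a classical solution exists. We give a short, self-contained proof. No nonlinear approximate problem is solved. A solution is obtained as a limit of finite convex combinations of solutions of linear transport equations, and the combinations are supplied by the Hahn–Banach theorem.

## 1. Introduction

The Darcy MHD system on $[0,T]\times\mathbb T^3$ consists of the transport equations

$$
\partial_t h+\nabla\cdot(hv)=0,\qquad \partial_tB+\nabla\times(B\times v+d)=0,\qquad \nabla\cdot B=0, \tag{1}
$$

and the constitutive laws

$$
D:=hd=\nabla\times\frac Bh,\qquad P:=hv=\nabla\cdot\frac{B\otimes B}{h}+\nabla\frac1h. \tag{2}
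$$

Duan [4] derived it from Brenier's augmented Born–Infeld equations [1]. He defined dissipative solutions by a relative entropy inequality, in the spirit of Lions [8, §4.4].

**Previous results.** The main theorem of [4] states that the dissipative solutions with given data form a non-empty, convex, compact set (Theorems 4.4 and 7.5 there) and satisfy weak–strong uniqueness (Proposition 4.3). The hard part is existence. To my knowledge, the only proof is the one in [4, §§6–7]. It uses:

- a regularized system with inertia and hyperviscosity $(-\Delta)^l$, $l\ge8$;
- Sobolev estimates and continuous dependence for (1);
- a Galerkin scheme with density-dependent mass operators;
- Schauder's fixed point theorem and a continuation argument;
- a second relative entropy identity, for the regularized system, with an estimate of its remainder.

Another general method, developed for the related notion of energy-variational solution, is due to Eiter and Lasarzik [5] and Eiter, Lasarzik and Śliwiński [6]. It discretizes time, solves a saddle-point problem at each step, and proves convergence of the interpolants. The applications in those papers do not include (1)–(2).

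**What is new.** We prove Duan's theorem for the same data and the same test functions, with none of the five ingredients above and with no time discretization. They are replaced by a single separation argument, Lemma 3.

The idea is to prescribe $z=(d,v)$, solve the linear equations (1), and ignore (2). The relative entropy inequality for a test field $z^*$ then has the error

$$\iint e^{-rs}(z-z^*)\cdot R,$$

where $R$ is the residual of (2). Any nonnegative combination of such errors vanishes when $z$ is the corresponding weighted average of the test fields, whatever $R$ may be. By duality, one convex combination of transported paths nearly satisfies any finite list of the inequalities.

**Credit.** Evaluating at an average of test points is a device from monotone operator theory [9, 3]. Lemma 3 is a path-space relative of the "outgoing minimax" theorem of Foster and Hart [7, Theorem 5]; see also [11]. A different global-in-time duality method, for doubly nonlinear equations, is in [10].

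The identity in Lemma 2 is Duan's. We derive it more briefly by subtracting equations in the non-conservative variables of [2]. The elementary bounds and the arguments for convexity, compactness and uniqueness follow [4]. All of these are proved below, and no result from the references is assumed.

## 2. The theorem

### Notation

Put $\Omega_t=[0,t]\times\mathbb T^3$, and let $\mathcal M$ denote finite signed measures. We identify integrable functions with measures, so $1$ is Lebesgue measure. We identify a curve of measures $\mu(t)$ with $\mu(t)\,\mathrm dt$.

Solutions $X=(h,B,D,P)$ lie in

$$\mathcal X=C\big([0,T];\mathcal M(\mathbb T^3)^4\big)\times\mathcal M(\Omega_T)^6 .$$

Measures carry the weak-* topology, and convergence in the first factor is uniform in $t$. We write

$$U=(1,B),\qquad Z=(D,P),\qquad W=(U,Z).$$

Let $\rho$ be a measure and $V$ a vector measure on a compact metric space $Y$. For a continuous, symmetric, positive definite matrix field $M$, set

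$$
\Lambda_M(\rho,V;Y)=\sup\Big\{\int_Y a\,\mathrm d\rho+\int_Y A\cdot \mathrm dV:\ a,A\text{ continuous},\ a+\tfrac12A\cdot M^{-1}A\le0\Big\}.
$$

We omit $M$ if $M=I$, and omit $Y$ if $Y=\mathbb T^3$. As a supremum of continuous linear functionals, $\Lambda_M$ is convex and lower semicontinuous. Moreover,

$$
\Lambda_M(\rho,V;Y)=\begin{cases}\frac12\int_Y g\cdot Mg\,\mathrm d\rho&\text{if }\rho\ge0,\ V=g\rho,\ g\in L^2(\rho),\\ +\infty&\text{otherwise.}\end{cases} \tag{3}
$$

Indeed, "$\le$" is Young's inequality. Conversely, suppose the supremum is finite. Taking $A=0$ shows that $\rho\ge0$. Taking $a=-\frac12A\cdot M^{-1}A$ and scaling $A$ shows that $A\mapsto\int A\cdot \mathrm dV$ is bounded in the $L^2(\rho)$ norm. Hence $V=g\rho$ with $g\in L^2(\rho)$, and letting $A\to Mg$ in $L^2(\rho)$ gives (3).

When $\Lambda(\rho,V;Y)$ is finite, Cauchy–Schwarz gives

$$
|V|(S)^2\le2\Lambda(\rho,V;Y)\,\rho(S)\qquad\text{for Borel }S\subset Y. \tag{4}
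$$

### The relative entropy inequality

For a field $w=(u,z)$ with $u=(\tau,b)\in\mathbb R\times\mathbb R^3$ and $z=(d,v)\in\mathbb R^3\times\mathbb R^3$, define $L=(L_1,\dots,L_4)$ by

$$
\begin{aligned}
L_1(w)&=\partial_t\tau+v\cdot\nabla\tau-\tau\nabla\cdot v,\\
L_2(w)&=\partial_tb+(v\cdot\nabla)b-(b\cdot\nabla)v+\tau\nabla\times d,\\
L_3(w)&=d-\tau\nabla\times b,\\
L_4(w)&=v-(b\cdot\nabla)b-\tau\nabla\tau .
\end{aligned}
$$

For $w^*=(u^*,z^*)=(\tau^*,b^*,d^*,v^*)\in C^1(\Omega_T;\mathbb R^{10})$ and $r\in\mathbb R$, let

$$
Q_r(w^*)=\begin{pmatrix}
r-2\nabla\cdot v^*&(\nabla\times d^*)^{\mathsf T}&-(\nabla\times b^*)^{\mathsf T}&0\\
\nabla\times d^*&rI-\nabla v^*-(\nabla v^*)^{\mathsf T}&0&\nabla b^*-(\nabla b^*)^{\mathsf T}\\
-\nabla\times b^*&0&2I&0\\
0&(\nabla b^*)^{\mathsf T}-\nabla b^*&0&2I
\end{pmatrix},
$$

where $(\nabla b)_{ij}=\partial_jb_i$. The pair $\alpha=(w^*,r)$ is a **test** if $\tau^*>0$ and $Q_r(w^*)\ge I$ on $\Omega_T$.

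The lower right $6\times6$ block is $2I$. Therefore $Q_r(w^*)\ge I$ holds for all large $r$, and once it holds, any increase of $r$ makes $Q_r(w^*)-I$ positive definite. In particular, smooth tests are dense among all tests in the norm of $C^1\times\mathbb R$.

Given a test and $X\in\mathcal X$ with $\Lambda(h(0),U(0))<\infty$, put $\widetilde U=U-u^*h$, $\widetilde W=W-w^*h$, and

$$
\begin{aligned}
J_\alpha(X,t)={}&e^{-rt}\Lambda\big(h(t),\widetilde U(t)\big)-\Lambda\big(h(0),\widetilde U(0)\big)\\
&+\Lambda_{e^{-rs}Q_r(w^*)}\big(h,\widetilde W;\Omega_t\big)+\int_{\Omega_t}e^{-rs}L(w^*)\cdot \mathrm d\widetilde W .
\end{aligned}
$$

Here $s$ is the time variable on $\Omega_t$. Since $\widetilde U$ and $\widetilde W$ are affine in $X$, **the function $J_\alpha(\cdot,t)$ is convex on the set of $X$ with given initial data.**

### Statement

Fix measures $h_0,B_0$ with

$$\nabla\cdot B_0=0,\qquad E_0:=\Lambda(h_0,U_0)<\infty,\qquad\text{where }U_0=(1,B_0).$$

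By (3), $h_0\ge0$ and $m:=h_0(\mathbb T^3)>0$. On sets bounded in total variation, the weak-* topology is induced by the norm

$$\|\mu\|_*=\sup\Big\{\int f\cdot \mathrm d\mu:\ f\in C^1,\ |f|\le1,\ |\nabla f|\le1\Big\},$$

where $|\nabla f|$ is the Frobenius norm. Fix any constant $K\ge K_0:=\sqrt{mE_0}+2E_0$.

**Definition** ([4, Definition 3.2]). An element $X\in\mathcal X$ is a *dissipative solution* if:

(i) $h(0)=h_0$ and $B(0)=B_0$.

(ii) $\|h(t)-h(s)\|_*+\|B(t)-B(s)\|_*\le K|t-s|^{1/2}$ for all $s,t$.

(iii) For all $t$, we have $\nabla\cdot B(t)=0$ and, for all $f\in C^1(\Omega_T)$,
$$\int f(t)\,\mathrm dh(t)-\int f(0)\,\mathrm dh(0)=\int_{\Omega_t}\partial_sf\,\mathrm dh+\int_{\Omega_t}\nabla f\cdot \mathrm dP.$$

(iv) $J_\alpha(X,t)\le0$ for every test $\alpha$ and every $t\in[0,T]$.

In [4], condition (ii) asks for a Hölder bound depending only on $T$ and the data, and leaves the constant and the metric to be chosen. It is verified there by estimates against $C^1$ functions, which is why we use $\|\cdot\|_*$. Our bound also implies one in the sample metric of [4], built from a dense sequence $(f_j)$, whenever that sequence is chosen with $\sum_j2^{-j}\|f_j\|_{C^1}<\infty$.

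**Theorem** (Duan). *The set $\mathcal A$ of dissipative solutions is a non-empty, convex, compact subset of $\mathcal X$. If (1)–(2) has a $C^1$ solution with $h>0$ and data $(h_0,B_0)$, then that solution is the only element of $\mathcal A$.*

## 3. Transported paths

A **path** is a tuple $X=(h,B,hd,hv)$ such that:

- $h>0$ and $B$ are Lipschitz on $\Omega_T$;
- $z=(d,v)$ and its spatial gradient belong to $L^\infty(\Omega_T)$;
- (1) holds almost everywhere.

We do not require (2). We write $\tau=1/h$, $b=B/h$ and $w=(u,z)=(\tau,b,d,v)$, so that $W=hw$.

The product rule and the formula $\nabla\times(B\times v)=(v\cdot\nabla)B-(B\cdot\nabla)v+B\,\nabla\cdot v-v\,\nabla\cdot B$ give the identities

$$
\begin{aligned}
\partial_th+\nabla\cdot(hv)&=-h^2L_1(w),\\
\partial_tB+\nabla\times(B\times v+d)+v\,\nabla\cdot B&=hL_2(w)-h^2L_1(w)\,b .
\end{aligned} \tag{5}
$$

Thus $L_1(w)=L_2(w)=0$ along a path. Since $\nabla\cdot B=0$, the bounded field

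$$R:=h\,\big(L_3(w),L_4(w)\big)$$

is the difference between the two sides of (2).

A **control** is a Borel field $z=(d,v)$ on $\Omega_T$ that is smooth in $x$, and such that $z$ and each of its $x$-derivatives are bounded. No regularity in time is required.

**Lemma 1.** *For smooth initial data with $h(0)>0$ and $\nabla\cdot B(0)=0$, every control $z$ generates a path $X^z$ on $[0,T]$.*

*Proof.* The flow of $v$ consists of smooth diffeomorphisms. Along it, the equations $L_1(w)=L_2(w)=0$ are the linear ordinary differential equations

$$\dot\tau=(\nabla\cdot v)\,\tau,\qquad \dot b=(\nabla v)\,b-(\nabla\times d)\,\tau .$$

Solve them with initial values $1/h(0)$ and $B(0)/h(0)$. The coefficients have bounded $x$-derivatives of every order. So $\tau$ and $b$ are smooth in $x$, they and their $x$-derivatives are Lipschitz on $\Omega_T$, and $\tau$ is bounded below by a positive constant.

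Set $h=1/\tau$ and $B=hb$. Both left-hand sides in (5) vanish. Taking the divergence of the second shows that $q=\nabla\cdot B$ solves $\partial_tq+\nabla\cdot(qv)=0$ with $q(0)=0$. Hence $q=0$, and (1) follows. ∎

For a path we also define the energy defect

$$J_0(X,t)=\Big[\tfrac12\int h|u|^2\Big]_0^t+\int_{\Omega_t}h|z|^2 .$$

**Lemma 2.** *For every path $X$, every test $\alpha$ and every $t$,*

$$
J_\alpha(X,t)=\int_{\Omega_t}e^{-rs}(z-z^*)\cdot R,\qquad J_0(X,t)=\int_{\Omega_t}z\cdot R. \tag{6}
$$

*Proof.* Let $w^*\in C^1$ be arbitrary. Put $\tilde w=w-w^*$ and $\mathcal D=\partial_t+v\cdot\nabla$. The four components of $L(w)-L(w^*)$ are

$$
\begin{array}{ll}
\mathcal D\tilde\tau-\tau\nabla\cdot\tilde v&+\ \big[\tilde v\cdot\nabla\tau^*-\tilde\tau\,\nabla\cdot v^*\big],\\[2pt]
\mathcal D\tilde b-(b\cdot\nabla)\tilde v+\tau\nabla\times\tilde d&+\ \big[(\tilde v\cdot\nabla)b^*-(\tilde b\cdot\nabla)v^*+\tilde\tau\,\nabla\times d^*\big],\\[2pt]
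-\tau\nabla\times\tilde b&+\ \big[\tilde d-\tilde\tau\,\nabla\times b^*\big],\\[2pt]
-(b\cdot\nabla)\tilde b-\tau\nabla\tilde\tau&+\ \big[\tilde v-(\tilde b\cdot\nabla)b^*-\tilde\tau\,\nabla\tau^*\big].
\end{array}
$$

Take the scalar product with $h\tilde w=h(\tilde\tau,\tilde b,\tilde d,\tilde v)$. In the brackets, the two terms containing $\nabla\tau^*$ cancel, and the rest add up to $\frac12h\,\tilde w\cdot Q_0(w^*)\tilde w$. By the continuity equation and the relations $h\tau=1$, $hb=B$, $\nabla\cdot B=0$, the terms outside the brackets add up to

$$
\partial_t\big(\tfrac12h|\tilde u|^2\big)+\nabla\cdot\Big(\tfrac12h|\tilde u|^2v-\tilde\tau\tilde v-(\tilde b\cdot\tilde v)B+\tilde d\times\tilde b\Big).
$$

Also $h\tilde w\cdot L(w)=(z-z^*)\cdot R$, because $L_1(w)=L_2(w)=0$. Integrating over $\mathbb T^3$ gives, for almost every time,

$$
\frac{\mathrm d}{\mathrm dt}\int\tfrac12h|\tilde u|^2+\int\tfrac12h\,\tilde w\cdot Q_0(w^*)\tilde w+\int h\tilde w\cdot L(w^*)=\int(z-z^*)\cdot R .
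$$

Multiply by $e^{-rt}$ and integrate in time. Since $\widetilde W=h\tilde w$ and $\tilde w\cdot(Q_r-Q_0)\tilde w=r|\tilde u|^2$, formula (3) gives the first identity. The choice $w^*=0$, $r=0$ gives the second. ∎

## 4. The separation argument

**Lemma 3.** *Fix initial data as in Lemma 1, smooth tests $\alpha_i=(w_i^*,r_i)$ for $1\le i\le n$, and $\varepsilon>0$. Write $J_i=J_{\alpha_i}$. There are finitely many paths $X^k$ with these data, and weights $p_k\ge0$ with sum $1$, such that*

$$\sum_kp_kJ_i(X^k,t)<\varepsilon\qquad\text{for all }0\le i\le n\text{ and }t\in[0,T].$$

*Proof.* For a control $z$, let

$$G(z)=\big(J_i(X^z,\cdot)\big)_{i=0}^n\in C([0,T])^{n+1}.$$

Suppose the lemma fails. Then the convex hull of the $G(z)$ is disjoint from the open convex set $O=\{f:\max_{i,t}f_i(t)<\varepsilon\}$. By the Hahn–Banach and Riesz theorems, there is a nonzero tuple $\lambda=(\lambda_0,\dots,\lambda_n)$ of measures on $[0,T]$ with

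$$\langle\lambda,G(z)\rangle\ge\sup_{f\in O}\langle\lambda,f\rangle\qquad\text{for every control }z .$$

The set $O$ contains every nonpositive $f$, so each $\lambda_i\ge0$. It is also a neighbourhood of $0$, so the supremum is strictly positive.

Put $z_0^*=0$, $r_0=0$ and $\theta_i(s)=e^{-r_is}\lambda_i([s,T])\ge0$. By (6) and Fubini's theorem,

$$
\langle\lambda,G(z)\rangle=\int_{\Omega_T}\Big(\sum_{i=0}^n\theta_i\,(z-z_i^*)\Big)\cdot R, \tag{7}
$$

where $R$ is the residual of $X^z$. Now choose

$$z(s,x)=\frac{\sum_i\theta_i(s)\,z_i^*(s,x)}{\sum_i\theta_i(s)},$$

with $z=0$ where the denominator vanishes. This is a convex combination of smooth fields with Borel coefficients depending only on time, so it is a control. It makes the integrand in (7) vanish, a contradiction. ∎

## 5. Bounds and limits

We use the following bounds, for all $0\le s\le t\le T$:

$$
|h(t)|(\mathbb T^3)+|B(t)|(\mathbb T^3)\le C,\qquad |Z|([s,t]\times\mathbb T^3)\le C\sqrt{t-s}. \tag{8}
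$$

**Lemma 4.** *Let $X=\sum_kp_kX^k$ be a finite convex combination of paths of initial mass $m$. Suppose that*

$$\sum_kp_k\Big(\tfrac12\int h^k|u^k|^2(t)+\int_{\Omega_t}h^k|z^k|^2\Big)\le E\qquad\text{for all }t .$$

*Then $X$ satisfies (iii), satisfies (8) with $C=m+\sqrt{2mE}$, and satisfies (ii) with constant $\sqrt{mE}+2E$.*

*Proof.* Condition (iii) is linear and holds for each path. In particular, each $h^k(t)$ has mass $m$. Cauchy–Schwarz, applied to the sum over $k$ and the integral together, gives

$$\int|B(t)|\le\sqrt{2mE},\qquad \int_s^t\!\!\int|Z|\le\sqrt{mE(t-s)} .$$

This proves (8). By the continuity equation, it also gives $\|h(t)-h(s)\|_*\le\sqrt{mE(t-s)}$.

Along each path, $|B\times v+d|\le\sqrt{1+|B|^2}\,|z|=h|u||z|$. Test the equation for $B^k$ against $f$ and use $|\nabla\times f|\le\sqrt2\,|\nabla f|$. This yields

$$
\|B(t)-B(s)\|_*\le\sqrt2\sum_kp_k\int_s^t\!\!\int h^k|u^k||z^k|\le\sqrt2\,\sqrt{2E(t-s)}\,\sqrt E=2E\sqrt{t-s}.\qquad∎
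$$

**Lemma 5.** *Suppose that $X_n\in\mathcal X$ satisfy (iii), satisfy (8) with a common $C$, and satisfy (ii) with constants $K_n$, where $\limsup K_n\le K$. Suppose also that their initial data converge to $(h_0,B_0)$ and that $\Lambda(h_n(0),U_n(0))\le E_0$.*

*Then a subsequence converges in $\mathcal X$ to some $X$ satisfying (i)–(iii). Along it,*

$$J_\alpha(X,t)\le\liminf_nJ_\alpha(X_n,t)\qquad\text{for every test }\alpha\text{ and every }t .$$

*Proof.* The Banach–Alaoglu and Arzelà–Ascoli theorems give a convergent subsequence. Its limit satisfies (i) and (ii).

For each $t$, the restrictions to $\Omega_t$ also converge weak-*. For $h_n$ and $B_n$, this follows from dominated convergence in time. For $Z_n$, take a continuous cutoff $0\le\chi_\delta(s)\le1$ that equals $1$ for $s\le t$ and $0$ for $s\ge t+\delta$. For $f$ continuous on $\Omega_T$, (8) gives

$$\Big|\int_{\Omega_T}\chi_\delta f\cdot \mathrm dZ_n-\int_{\Omega_t}f\cdot \mathrm dZ_n\Big|\le C\|f\|_\infty\sqrt\delta .$$

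Let $n\to\infty$ and then $\delta\to0$.

It follows that (iii) and the linear term of $J_\alpha$ pass to the limit. The two $\Lambda$ terms with a plus sign are lower semicontinuous. For the initial term, (3) gives

$$
\Lambda\big(h_n(0),\widetilde U_n(0)\big)=\Lambda\big(h_n(0),U_n(0)\big)-\int u^*(0)\cdot \mathrm dU_n(0)+\tfrac12\int|u^*(0)|^2\,\mathrm dh_n(0).
$$

The first term on the right is at most $E_0$, and the other two converge. So the upper limit is at most $\Lambda(h(0),\widetilde U(0))$, as required. ∎

## 6. Proof of the theorem

**Existence.** Let $\eta_n$ be the heat kernel of $\mathbb T^3$ at time $1/n$, and put

$$h_0^n=\eta_n*h_0,\qquad U_0^n=\eta_n*U_0=(1,B_0^n).$$

These data are smooth and converge to $(h_0,B_0)$. The function $h_0^n$ is positive with mass $m$, and $\nabla\cdot B_0^n=0$. Write $U_0=u_0h_0$. Cauchy–Schwarz gives $|U_0^n|^2\le h_0^n\,\big(\eta_n*(|u_0|^2h_0)\big)$, and hence $\Lambda(h_0^n,U_0^n)\le E_0$.

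Choose a sequence $\alpha_1,\alpha_2,\dots$ of smooth tests that is dense among all tests. This is possible because $C^1(\Omega_T)$ is separable. Apply Lemma 3 to the data $(h_0^n,B_0^n)$, the tests $\alpha_1,\dots,\alpha_n$ and $\varepsilon=1/n$. Let $X_n=\sum_kp_kX^k$ be the resulting combination. By convexity,

$$J_{\alpha_i}(X_n,t)<1/n\qquad\text{for }1\le i\le n,\ t\in[0,T].$$

The case $i=0$ of Lemma 3 gives the hypothesis of Lemma 4 with $E=E_0+1/n$. Lemma 5 therefore yields a limit $X$ that satisfies (i)–(iii), with $J_{\alpha_i}(X,t)\le0$ for all $i$ and $t$.

It remains to pass to all tests. Since $J_{\alpha_1}(X,t)<\infty$ for every $t$, formula (3) shows that $U(t)$ has a density in $L^2(h(t))$ for every $t$, and that $W$ has a density in $L^2(h)$ on $\Omega_T$. By (3) again, $J_\alpha(X,t)$ is a sum of integrals of polynomials of degree at most two in these fixed densities. The coefficients depend continuously, in the uniform norm, on $\alpha\in C^1\times\mathbb R$. So $J_\alpha(X,t)$ is continuous in $\alpha$, and (iv) follows by density. Thus $X\in\mathcal A$.

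**Convexity.** Conditions (i) and (iii) are affine, and (ii) is convex. Given (i), condition (iv) is convex as well.

**Compactness.** Take the test $w^*=(1,0,0,0)$, $r=2$, for which $L(w^*)=0$ and $Q_r(w^*)=2I$. For $X\in\mathcal A$, condition (iv) bounds both $\Lambda(h(t),\widetilde U(t))$ and $\Lambda(h,\widetilde W;\Omega_T)$ by the finite constant

$$e^{2T}\Lambda\big(h_0,(1-h_0,B_0)\big).$$

In particular $h(t)\ge0$, and by (iii) its mass is $m$. Since $\widetilde W=(1-h,B,Z)$, inequality (4) gives (8) with one constant for all $X\in\mathcal A$. By Lemma 5, $\mathcal A$ is sequentially compact. It is metrizable because it is bounded in total variation, so it is compact.

**Weak–strong uniqueness.** Let $X^*=(h^*,B^*,D^*,P^*)$ be a $C^1$ solution with $h^*>0$ and data $(h_0,B_0)$. It is a path with $R=0$. Lemma 2 gives $J_\alpha(X^*,t)=J_0(X^*,t)=0$, and Lemma 4 with $E=E_0$ gives (ii) and (iii). So $X^*\in\mathcal A$.

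Now let $X\in\mathcal A$, and use the test $w^*=(1,B^*,D^*,P^*)/h^*$ with $r$ large. Then $L(w^*)=0$ and $\widetilde U(0)=0$. By (iv) and (3), $\widetilde U(t)=0$ for all $t$, and $\widetilde W=0$. The first component gives $h=h^*$, and the remaining components give $(B,D,P)=(B^*,D^*,P^*)$. ∎

## References

1. Y. Brenier, *Hydrodynamic structure of the augmented Born–Infeld equations*, Arch. Ration. Mech. Anal. 172 (2004), 65–91.
2. Y. Brenier and W.-A. Yong, *Derivation of particle, string, and membrane motions from the Born–Infeld electromagnetism*, J. Math. Phys. 46 (2005), 062305.
3. H. Debrunner and P. Flor, *Ein Erweiterungssatz für monotone Mengen*, Arch. Math. 15 (1964), 445–447.
4. X. Duan, *Magnetohydrodynamic regime of the Born–Infeld electromagnetism*, arXiv:1706.01661 (2017).
5. T. Eiter and R. Lasarzik, *Existence of energy-variational solutions to hyperbolic conservation laws*, arXiv:2211.12307 (2022).
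6. T. Eiter, R. Lasarzik and M. Śliwiński, *Existence and selection of solutions in the energy-variational framework with applications in fluid dynamics*, arXiv:2601.20455 (2026).
7. D. P. Foster and S. Hart, *Forecast hedging and calibration*, J. Polit. Econ. 129 (2021); arXiv:2210.07169.
8. P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models*, Oxford University Press, 1996.
9. G. J. Minty, *Monotone (nonlinear) operators in Hilbert space*, Duke Math. J. 29 (1962), 341–346.
10. A. Pinzi, F. Riva and G. Savaré, *A direct method for doubly nonlinear equations via convexification in spaces of measures and duality*, arXiv:2602.09808 (2026).
11. B. H. Zhang, I. Anagnostides, E. Tewolde, R. E. Berker, G. Farina, V. Conitzer and T. Sandholm, *Expected variational inequalities*, arXiv:2502.18605 (2025).
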